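\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\on}{\{\pm1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\algval}{\mathrm{alg}\text{-}\mathrm{val}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Smoothed CSP Refutation without Pruning:\\ ``One Sign at a Time''}
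\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guruswami, Kothari and Manohar that smoothed Boolean $k$-CSPs with $\tilde O(n)(n/\ell)^{k/2-1}$ constraints can be strongly refuted in time $n^{O(\ell)}$. The proof covers the whole range of $\ell$, treats even and odd $k$ together, and attains the sharper parameters of Hsieh, Kothari and Mohanty.

Earlier proofs decompose the hypergraph greedily and then cut bad rows or entries out of a Kikuchi matrix. We cut nothing out and count no walks. If the signs are revealed one at a time, the Kikuchi matrix is a martingale, and a single second-moment estimate controls it. The only preparation is that each hyperedge picks its heaviest subset. The same matrix gives Feige's bound on even covers, up to one logarithm, in a further paragraph.
\end{abstract}

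\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

In the worst case, having many constraints does little to make a constraint satisfaction problem (CSP) easier. Under the Exponential Time Hypothesis, Max $k$-SAT has no approximation scheme running in time $2^{n^{1-\Omega(1)}}$, even on instances with $n$ variables and about $n^{k-1}$ clauses~\cite{FLP16}.

Random instances behave very differently. With $\tilde O(n^{k/2})$ constraints they can be refuted in polynomial time~\cite{AOW15}, and with $\tilde O(n)(n/\ell)^{k/2-1}$ constraints in time $n^{O(\ell)}$~\cite{RRS17}. Up to logarithmic factors, sum-of-squares algorithms can do no better~\cite{KMOW17}.

\medskip\noindent\textbf{The smoothed model.}
How much randomness do these algorithms need? Feige~\cite{Fei07} proposed letting an adversary write the instance and then flipping each literal with small probability. Guruswami, Kothari and Manohar~\cite{GKM22} proved that this is enough: smoothed instances obey the same trade-off as random ones.

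\medskip\noindent\textbf{The difficulty of odd arity.}
The heart of that theorem is the refutation of $k$-XOR instances with arbitrary scopes and random signs. For even $k$ this has a short proof. For odd $k$ one first multiplies constraints in pairs, and the resulting signs are dependent. Most of the effort in~\cite{GKM22}, and in its simplification by Hsieh, Kothari and Mohanty~\cite{HKM23}, goes into finding and removing the parts of a matrix where this dependence is harmful. We show that they can be left where they are.

\subsection{Our results}

We first fix the model, in the general form used in~\cite{GKM22}.

\begin{definition}[CSPs and smoothing]\label{def:csp}
An instance $\psi$ with predicate $P\colon\on^k\to\{0,1\}$ consists of a multiset $\cH$ of $m$ tuples $C=(C_1,\dots,C_k)$, each with distinct entries from $[n]$, and a pattern $\xi(C)\in\on^k$ for each tuple. We identify it with the polynomial
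\[
\psi(x)=\frac1m\sum_{C\in\cH}P\bigl(\xi(C)_1x_{C_1},\dots,\xi(C)_kx_{C_k}\bigr),
\qquad\text{and put}\quad \val(\psi)=\max_{x\in\on^n}\psi(x).
\]
Given numbers $p_{C,i}\in[0,1]$, a \emph{smoothing} replaces each $\xi(C)_i$, independently with probability $p_{C,i}$, by a fresh uniform sign. The \emph{semirandom} model is the case where every $p_{C,i}$ is $1$.
\end{definition}

A \emph{refutation algorithm} outputs a number $\algval(\psi)$ that is at least $\val(\psi)$ on every input. It \emph{strongly refutes} a distribution on instances if its output is $1-\Omega(1)$ with high probability. A distribution on $\on^k$ is \emph{$t$-wise uniform} if any $t$ of its coordinates are jointly uniform.

\begin{mtheorem}[Main theorem of \cite{GKM22}; informal Theorem~\ref{thm:smoothed}]\label{thm:intro}
Fix $2\le t\le k$ and a predicate $P$ such that $P^{-1}(1)$ supports no $t$-wise uniform distribution. Smooth an arbitrary instance with $m\ge O(n\log n)\cdot(n/\ell)^{t/2-1}$ constraints at any constant rate. The result can be strongly refuted in time $n^{O(\ell)}$.
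\end{mtheorem}

\begin{example}
For $3$-SAT we take $t=3$. Then $O(n^{1.5}\log n)$ smoothed clauses can be refuted in polynomial time, and $O(n^{1.4}\log n)$ clauses in time $2^{\tilde O(n^{0.2})}$.
\end{example}

\noindent\textbf{Semirandom XOR.}
Theorem~\ref{thm:intro} follows by a standard reduction from Theorem~\ref{thm:xor}. The latter certifies that no assignment satisfies more than a $\frac12+\eps$ fraction of a semirandom $k$-XOR instance, provided that
\[
m\ge 2^{O(k)}\cdot\frac{\log n}{\eps^4}\cdot\ell\Bigl(\frac n\ell\Bigr)^{k/2}.
\]
This is the bound of~\cite[Theorem 4.1]{HKM23}. The original one in~\cite{GKM22} has $\eps^{-5}\log^{4k+1}n$ in place of $\eps^{-4}\log n$. Our contribution is the proof, which occupies Sections~\ref{sec:cores} and~\ref{sec:xor}.

\medskip\noindent\textbf{Comparison with earlier proofs.}
To our knowledge, the simplest previous proof is that of~\cite{HKM23}, and later treatments of the semirandom trade-off follow it~\cite{GLY25,KM25}. For odd $k$ it greedily splits the hypergraph into regular pieces and builds a Kikuchi matrix for each piece. It then deletes entries at which too many pairs of constraints interact, and shows that few were lost. Next it deletes more entries, so that all pairs again have equal weight. Finally it bounds the norm of what remains by encoding closed walks. The table sets the three proofs side by side.

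\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
Issue & \cite{GKM22} & \cite{HKM23} & This paper\\
\midrule
Large codegrees & greedy decomposition & greedy decomposition & heaviest subset\\
Dependent signs & row pruning, using & edge deletion, & one second moment,\\
 & polynomial concentration & then equalization & nothing removed\\
Uneven degrees & row bucketing & reweighting & reweighting\\
Norm bound & matrix Bernstein & counting walks & matrix Azuma\\
\bottomrule
\end{tabular}
\end{center}

We use one matrix for the whole instance, given by an explicit formula that does not involve $\eps$. Our one outside tool for bounding it is the matrix Azuma inequality. It comes from the same paper~\cite{Tro12} as the matrix Bernstein inequality used in~\cite{GKM22}.

Recently Schmidhuber and Hastings~\cite{SH26b} removed the logarithm and obtained a factor $\eps^{-2}$ by a finer count of walks. Their result is for \emph{random} hypergraphs. Kothari and Lin~\cite{KL26} refute semirandom instances with $n^{k/2+\Omega(1)}$ constraints in the Sherali--Adams hierarchy, again after deleting rows.

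\medskip\noindent\textbf{Borrowed ideas.}
Kikuchi matrices are due to Wein, El Alaoui and Moore~\cite{WAM19}, and the Cauchy--Schwarz step goes back to~\cite{CGL07}. From~\cite{GKM22}, which builds on~\cite{AGK21}, we take the grouping of hyperedges by a common subset, the codegree scales, and the Kikuchi matrix on two copies of the variables. The reduction in Section~\ref{sec:smoothed} is also theirs, and rests on the dual polynomial of~\cite{AOW15}. Reweighting by ``degree plus average degree'' is from~\cite{HKM23}; we apply it to two-step degrees.

Obtaining a well-spread family by maximizing a weighted degree is familiar from work on sunflowers~\cite{ALWZ20}, and relative bounds on codegrees appear in~\cite{BHKL24}. Second moments of Kikuchi degrees were used to justify pruning in~\cite{KM24,Yan24}. Applying a linear matrix inequality conditionally to a matrix polynomial is also a known principle; see~\cite{BLNV24}. What we add is the observation that a reweighted martingale needs only an average second moment, which removes pruning, and a one-step decomposition that supplies this moment.

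\medskip\noindent\textbf{Even covers.}
The second result of~\cite{GKM22} is Feige's conjecture~\cite{Fei08} on even covers, up to polylogarithmic factors. Section~\ref{sec:feige} recovers it with one logarithm, as in~\cite{HKM23}. This is only a by-product: the conjecture has since been proved with no logarithmic loss~\cite{BKNPW26,SH26a}.

\section{Overview of the Proof}

This section is informal, and nothing later depends on it. Write $\lambda=n/\ell$ and ignore factors that depend only on $k$. We want to certify that $\sum_{C\in\cH} b_Cx_C\ll m$, where the $b_C$ are random signs and $x_C=\prod_{i\in C}x_i$.

\subsection{Even arity: only an average matters}
A Kikuchi matrix has $N=n^{O(\ell)}$ rows, indexed by sets of size $\ell$. For even $k$, it expresses $x_C$ as $v^\top K_Cv/N$, where $v=v(x)\in\on^N$. The matrix $K_C$ has one entry of size $\lambda^{k/2}$ in a $\lambda^{-k/2}$ fraction of its rows. Call the mean squared row sum of a nonnegative matrix its \emph{cost}, so that $K_C$ has cost $\lambda^{k/2}$.

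Reweighting shows that a randomly signed sum $A$ of such matrices satisfies
\begin{equation}\label{eq:principle}
v^\top Av/N\lesssim\sqrt{(\text{total cost})\cdot\log N}\qquad\text{for all }v\in\on^N.
\end{equation}
The right side is $\sqrt{m\lambda^{k/2}\ell\log n}$. It is much less than $m$ once $m\gg\lambda^{k/2}\ell\log n$.

\subsection{$3$-XOR: one sign at a time}
Suppose the constraints come in groups of $d$, where the members of a group share one variable and are otherwise disjoint. Cauchy--Schwarz reduces the problem to bounding $\frac1d\sum b_Cb_{C'}x_Cx_{C'}$, summed over pairs in the same group. This polynomial has degree $4$, but its signs are dependent. One can regain independence by treating each group as a single summand. Matrix Bernstein then asks for a bound on the norm of every summand, and rare rows violate it. This is why rows were pruned in~\cite{GKM22}.

Instead, order the constraints and give each pair to its later member $C$. The contribution of $C$ is now $b_C$ times a matrix that is already known when $b_C$ is revealed. The bound~\eqref{eq:principle} holds for such martingales too, and it asks nothing of the worst row.

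So we only have to compute the cost of $C$. The pair $(C,C')$ puts an entry of size $\lambda^2/d$ in row $S$ when $S$ contains one unshared variable of $C$ and one of $C'$. The first event has probability $1/\lambda$. The number of $C'$ for which the second occurs has second moment $d/\lambda+d^2/\lambda^2$. The cost is therefore
\[
\frac{\lambda^4}{d^2}\cdot\frac1\lambda\cdot\Bigl(\frac d\lambda+\frac{d^2}{\lambda^2}\Bigr)=\frac{\lambda^2}{d}+\lambda .
\]
For $d=m/n\ge\sqrt\lambda$ this is $O(\lambda^{3/2})$, just as if $k=3$ were even.

\subsection{Arbitrary hypergraphs}
In general the members of a group may share further variables, which inflates the second moment. Such constraints should have been grouped around a larger common set. We give each set $Q$ the weight $\deg(Q)\lambda^{\min(|Q|,k/2)}$ and let each hyperedge join the group of its heaviest subset. Maximality then makes the cost of every hyperedge $O(\lambda^{k/2})$.

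\subsection{Organization}
Section~\ref{sec:prelims} states the standard facts we use. Section~\ref{sec:cores} defines the groups, and Section~\ref{sec:xor} refutes semirandom XOR. Section~\ref{sec:smoothed} deduces Theorem~\ref{thm:intro}, and Section~\ref{sec:feige} treats even covers.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Throughout, $k,\ell,n$ are integers with
\[
k\ge2,\qquad 2(k-1)\le\ell\le n,\qquad\text{and}\qquad \lambda:=n/\ell\ge1 .
\]
In particular $\ell\ge k$. Logarithms are to base $2$. We write $\one$ for the all-ones vector, and $\|\cdot\|$ for the Euclidean norm of a vector or the spectral norm of a matrix.

A \emph{uniform hypergraph of arity at most $k$} is a multiset $\cH$ of subsets of $[n]$ that all have the same size, which lies between $1$ and $k$. Copies of a set count as different hyperedges. We write $m=|\cH|$, and $\deg(Q)$ is the number of hyperedges containing $Q$.

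\subsection{Matrix concentration}
\begin{fact}[Matrix Azuma {\cite[Theorem 7.1]{Tro12}}, applied to both tails]\label{fact:azuma}
Let $Y_1,\dots,Y_m$ be a martingale difference sequence of symmetric $N\times N$ matrices. Suppose that $Y_i^2\preceq V_i$ almost surely, where the $V_i$ are fixed matrices with $\sum_iV_i\preceq\Id$. Then $\Pr\bigl[\|\sum_iY_i\|\ge\tau\bigr]\le2Ne^{-\tau^2/8}$ for all $\tau\ge0$.
\end{fact}

\subsection{Sum-of-squares}
A \emph{pseudo-expectation} of degree $2\ell$ is a linear functional $\pE$ on polynomials of degree at most $2\ell$ that depends only on their values on $\on^n$, has $\pE[1]=1$, and has $\pE[f^2]\ge0$ whenever $\deg f\le\ell$. All our pseudo-expectations have this degree. Evaluation at a point of $\on^n$ is an example.

The definition has three immediate consequences. First, $\pE[f]^2\le\pE[f^2]$ if $\deg f\le\ell$. Second, $\pE[v^\top Mv]\ge0$ if $M\succeq0$ and the entries of $v$ have degree at most $\ell$. Third, $\pE[f]\ge0$ if $f$ is a nonnegative function of at most $\ell$ variables, because $\sqrt f$ is then a polynomial of degree at most $\ell$ on the hypercube.

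\begin{fact}[Solving the relaxation {\cite[Corollary 3.40]{FKP19}}]\label{fact:sos}
Given a rational polynomial $f$ of degree at most $2\ell$, one can compute a number $\alpha$ with $0\le\alpha-\max_{\pE}\pE[f]\le2^{-n}$ in time $n^{O(\ell)}$, up to a factor polynomial in the input length.
\end{fact}

This is the only algorithm we run. Its inputs $f$ will be at most $1$ on the hypercube, and we set $\algval(f)=\min(\alpha,1)$. Thus $\max_{x\in\on^n}f(x)\le\algval(f)\le1$ on every input.

\section{A One-Step Hypergraph Decomposition}\label{sec:cores}

Let $\cH$ be a uniform hypergraph of arity at most $k$.

\begin{definition}[Cores]
The \emph{weight} of a set $Q\subseteq[n]$ is $w(Q)=\deg(Q)\,\lambda^{\min(|Q|,k/2)}$. The \emph{core} $Q_C$ of a hyperedge $C$ is a nonempty subset of $C$ of largest weight, with ties broken arbitrarily. We write $d_C=\deg(Q_C)$.
\end{definition}

At most $d_C$ hyperedges have the core $Q_C$. The next lemma says that cores typically have large degree, and that the degree drops when a core is enlarged.

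\begin{lemma}[Core lemma]\label{lem:cores}\mbox{}
\begin{enumerate}
\item[(1)] $\sum_{C\in\cH}1/d_C\le\ell\lambda^{k/2}$.
\item[(2)] If $C\in\cH$ and $R\subseteq C\setminus Q_C$, then $\deg(Q_C\cup R)\le d_C\max\bigl(\lambda^{-|R|},\lambda^{|Q_C|-k/2}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick a vertex $i\in C$. Then $\deg(\{i\})\lambda=w(\{i\})\le w(Q_C)\le d_C\lambda^{k/2}$, so $1/d_C\le\lambda^{k/2-1}/\deg(\{i\})$. Vertex $i$ is picked by at most $\deg(\{i\})$ hyperedges, so the sum in~(1) is at most $n\lambda^{k/2-1}=\ell\lambda^{k/2}$. Item~(2) is a rearrangement of $w(Q_C\cup R)\le w(Q_C)\le d_C\lambda^{|Q_C|}$.
\end{proof}

\section{Refuting Semirandom Polynomials}\label{sec:xor}

This section proves the main technical theorem. When the $b_C$ are signs, an assignment $x$ satisfies a $\frac12+\frac12\phi(x)$ fraction of the XOR constraints $x_C=b_C$, for $\phi$ as below.

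\begin{theorem}[Semirandom refutation]\label{thm:xor}
Let $\eps\in(0,1]$, and let $\cH$ be a uniform hypergraph of arity at most $k$ with
\[
m\ge2^{16k}\eps^{-4}\cdot\ell\,(n/\ell)^{k/2}\log n
\]
hyperedges. Let $\phi(x)=\frac1m\sum_{C\in\cH}b_Cx_C$, where the $b_C\in[-1,1]$ are independent with mean zero. With probability at least $1-n^{-\ell}$, every pseudo-expectation of degree $2\ell$ satisfies $|\pE[\phi]|\le\eps$. In that event, for rational $b_C$, the $n^{O(\ell)}$-time algorithm of Fact~\ref{fact:sos} gives $\algval(\phi)\le\eps+2^{-n}$.
\end{theorem}

Fix the cores and a linear order on $\cH$, without looking at $b$. Write $C'\prec C$ if $C'$ comes strictly before $C$ \emph{and has the same core}. Put
\[
g(x)=\sum_{C\in\cH}\frac{b_C}{d_C}\sum_{C'\prec C}b_{C'}\,x_Cx_{C'} .
\]

\begin{lemma}[Cauchy--Schwarz]\label{lem:cs}
Every pseudo-expectation satisfies $\pE[\phi]^2\le\frac{2^k}{m}\bigl(\ell\lambda^{k/2}+2\,\pE[g]\bigr)$.
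\end{lemma}

\begin{proof}
For each set $Q$ that is a core, let $f_Q=\sum_{C:\,Q_C=Q}b_Cx_C$. Summing over these sets,
\[
m^2\,\pE[\phi]^2=\Bigl(\sum_Q\pE[f_Q]\Bigr)^2
\le\Bigl(\sum_Q\deg(Q)\Bigr)\Bigl(\sum_Q\frac{\pE[f_Q^2]}{\deg(Q)}\Bigr).
\]
The first factor is at most $2^km$, since a hyperedge has at most $2^k$ subsets. The second equals $\sum_Cb_C^2/d_C+2\,\pE[g]$. Now apply Lemma~\ref{lem:cores}(1).
\end{proof}

\subsection{The Kikuchi matrix}

We write $g$ as a quadratic form. Rows and columns are indexed by the $N=\binom{2n}{\ell}$ subsets of $[n]\times\{1,2\}$ of size $\ell$. Note that $2N\le(2n)^\ell\le n^{2\ell}$. Let $v$ be the vector of monomials $v_S=\prod_{(i,j)\in S}x_i$.

\begin{definition}[Kikuchi matrix]\label{def:kikuchi}
For each $C\in\cH$, let $s=|C\setminus Q_C|$, and fix a partition of $C\setminus Q_C$ into parts $C_+$ and $C_-$ of sizes $\lceil s/2\rceil$ and $\lfloor s/2\rfloor$. For $C'\prec C$, the sets
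\[
U^+_{C,C'}=(C_+\times\{1\})\cup(C'_-\times\{2\}),\qquad
U^-_{C,C'}=(C_-\times\{1\})\cup(C'_+\times\{2\})
\]
are disjoint and have size $s$. Let $J_{C,C'}(S,T)$ be $1$ if $S\setminus T=U^+_{C,C'}$ and $T\setminus S=U^-_{C,C'}$, and $0$ otherwise. This matrix has $\pi_sN$ ones, where $\pi_s=\binom{2n-2s}{\ell-s}/N$. Define
\[
K_{C,C'}=\frac{J_{C,C'}+J_{C,C'}^\top}{2\pi_s},\qquad
X_C=\frac{b_C}{d_C}\sum_{C'\prec C}b_{C'}K_{C,C'},\qquad
A=\sum_{C\in\cH}X_C .
\]
Finally, let $M_C=\frac1{d_C}\sum_{C'\prec C}K_{C,C'}$ be the unsigned version of $X_C$.
\end{definition}

Since $C$ and $C'$ have the same core, on the hypercube we have
\begin{equation}\label{eq:edge}
v_Sv_T=x_{C\setminus Q_C}\,x_{C'\setminus Q_C}=x_Cx_{C'}\qquad\text{whenever }K_{C,C'}(S,T)\ne0 .
\end{equation}
The entries of $K_{C,C'}$ sum to $N$. Therefore $v^\top Av=N g(x)$.

Two lemmas bound this quadratic form. The first bounds the cost of a hyperedge. The second is the precise form of~\eqref{eq:principle}.

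\begin{lemma}[Second moment of the row sums]\label{lem:moment}
Every $C\in\cH$ satisfies $\|M_C\one\|^2\le2^{9k}\lambda^{k/2}N$.
\end{lemma}

\begin{lemma}[Reweighted martingales]\label{lem:reweight}
Let $M_1,\dots,M_m$ be fixed symmetric $N\times N$ matrices with nonnegative entries, and let $\sigma>0$ satisfy $\sum_i\|M_i\one\|^2\le\sigma^2N$. Then the diagonal matrix
\[
\Gamma=\sigma\,\Id+\frac1\sigma\sum_i\diag(M_i^2\one)
\]
has trace at most $2\sigma N$. Moreover, if $X_1,\dots,X_m$ is a martingale difference sequence of symmetric matrices with $|X_i|\le M_i$ entrywise, then for all $\tau\ge0$,
\[
\Pr\Bigl[\bigl\|\Gamma^{-1/2}\bigl(\textstyle\sum_iX_i\bigr)\Gamma^{-1/2}\bigr\|\ge\tau\Bigr]\le2Ne^{-\tau^2/8}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:xor} from Lemmas~\ref{lem:moment} and~\ref{lem:reweight}]
By Lemma~\ref{lem:moment}, the matrices $M_C$ meet the hypothesis of Lemma~\ref{lem:reweight} with $\sigma^2=2^{9k}\lambda^{k/2}m$. Let $\Gamma$ be the resulting matrix, which does not depend on $b$, and put $\widehat A=\Gamma^{-1/2}A\Gamma^{-1/2}$. We have $A\preceq\|\widehat A\|\,\Gamma$, and $v^\top\Gamma v=\tr\Gamma\le2\sigma N$ on the hypercube. Hence $\pE[g]\le2\sigma\|\widehat A\|$. By Lemma~\ref{lem:cs}, for every $b\in[-1,1]^{\cH}$ and every $\pE$,
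\begin{equation}\label{eq:certificate}
\pE[\phi]^2\le\frac{2^k}{m}\Bigl(\ell\lambda^{k/2}+4\sigma\|\widehat A\|\Bigr).
\end{equation}

Now reveal the $b_C$ in order. Each $X_C$ is $b_C$ times a matrix determined by the earlier coefficients, so the $X_C$ form a martingale difference sequence. Also $|X_C|\le M_C$ entrywise. Take $\tau=5\sqrt{\ell\log n}$. Lemma~\ref{lem:reweight} gives $\|\widehat A\|\le\tau$, except with probability at most $n^{2\ell}n^{-25\ell/8}\le n^{-\ell}$. Finally, $\rho:=\ell\lambda^{k/2}(\log n)/m$ is at most $2^{-16k}\eps^4$ by hypothesis. Since $k\ge2$,
\begin{equation}\label{eq:numbers}
\frac{2^k}{m}\bigl(\ell\lambda^{k/2}+4\sigma\tau\bigr)
\le2^k\bigl(\rho+20\cdot2^{9k/2}\sqrt\rho\bigr)\le2^{8k}\sqrt\rho\le\eps^2 .
\end{equation}
Together with~\eqref{eq:certificate}, this proves the theorem.
\end{proof}

\subsection{Bounding the row sums: proof of Lemma~\ref{lem:moment}}

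\begin{proof}
Write $Q=Q_C$, $d=d_C$ and $s=|C\setminus Q|$. Since $s\le k-1\le\ell/2\le n/2$,
\[
\pi_s=\frac{\prod_{j=0}^{s-1}(\ell-j)(2n-\ell-j)}{\prod_{j=0}^{2s-1}(2n-j)}
\ge\frac{(\ell/2)^s(n/2)^s}{(2n)^{2s}}=(16\lambda)^{-s}.
\]
Let $S$ be a uniformly random row, and let $Z_\pm$ count the $C'\prec C$ with $U^\pm_{C,C'}\subseteq S$. Row $S$ of $J_{C,C'}$ contains at most one $1$, and contains none unless $U^+_{C,C'}\subseteq S$. The same holds for $J_{C,C'}^\top$ and $U^-_{C,C'}$. Hence
\[
(M_C\one)_S\le\frac{(16\lambda)^s}{d}\cdot\frac{Z_++Z_-}{2}.
\]
It therefore suffices to show that $\E Z_\pm^2\le2^sd^2\lambda^{k/2-2s}$, for then $\E(M_C\one)_S^2\le2^{9s}\lambda^{k/2}$.

A fixed set $U$ lies in $S$ with probability at most $\lambda^{-|U|}$. The union $U^+_{C,C'}\cup U^+_{C,C''}$ has $2s-|C_+|-|R|$ elements, where $R=C'_-\cap C''_-$. Given $C'$ and $R$, there are at most $\deg(Q\cup R)$ choices of $C''$. So
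\[
\E Z_+^2\le\lambda^{-2s}\sum_{C'\prec C}\ \sum_{R\subseteq C'_-}\lambda^{|C_+|+|R|}\deg(Q\cup R).
\]
The double sum has at most $2^sd$ terms. By Lemma~\ref{lem:cores}(2) applied to $C'$, each term is at most
\[
d\max\bigl(\lambda^{|C_+|},\ \lambda^{|C_+|+|R|+|Q|-k/2}\bigr)\le d\lambda^{k/2},
\]
because $|C_+|\le\lceil(k-1)/2\rceil\le k/2$ and $|C_+|+|C'_-|+|Q|=|C|\le k$. This is the required bound for $Z_+$. Both size bounds remain true with $+$ and $-$ exchanged, so the same argument applies to $Z_-$.
\end{proof}

\subsection{Reweighting a martingale: proof of Lemma~\ref{lem:reweight}}

\begin{proof}
Let $D_i=\diag(M_i^2\one)$. Then $\tr D_i=\one^\top M_i^2\one=\|M_i\one\|^2$, which gives the bound on $\tr\Gamma$. We have $|X_i^2|\le M_i^2$ entrywise, so $D_i-X_i^2$ is diagonally dominant with nonnegative diagonal. Thus $X_i^2\preceq D_i$. Put $Y_i=\Gamma^{-1/2}X_i\Gamma^{-1/2}$. Since $\Gamma^{-1}\preceq\sigma^{-1}\Id$,
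\[
Y_i^2=\Gamma^{-1/2}X_i\Gamma^{-1}X_i\Gamma^{-1/2}\preceq\Gamma^{-1/2}(D_i/\sigma)\Gamma^{-1/2}=:V_i .
\]
The $V_i$ are fixed, and $\sum_iV_i\preceq\Id$ because $\sum_iD_i/\sigma\preceq\Gamma$. Apply Fact~\ref{fact:azuma}.
\end{proof}

\section{From Semirandom XOR to Smoothed CSPs}\label{sec:smoothed}

We now state Theorem~\ref{thm:intro} in full. The reduction is that of~\cite{AOW15,GKM22}, and we include it to keep the proof self-contained. For a predicate $P$, let $\delta_t=1-\max_\mu\E_\mu[P]$, where $\mu$ ranges over the $t$-wise uniform distributions. For smoothing parameters as in Definition~\ref{def:csp}, let $q=\frac1m\sum_{C\in\cH}\prod_{i=1}^kp_{C,i}$.

\begin{theorem}[Smoothed refutation]\label{thm:smoothed}
Let $2\le t\le k$, and suppose that $P^{-1}(1)$ supports no $t$-wise uniform distribution.\footnote{The condition $t\ge2$ is implicit in~\cite{GKM22}. It is needed because $\lfloor n/k\rfloor$ constraints on disjoint scopes can all be satisfied. A predicate that supports no $1$-wise uniform distribution is covered by $t=2$.} Then $\delta_t\ge2^{-\tilde O(k^t)}$. The degree-$2\ell$ sum-of-squares algorithm runs in time $n^{O(\ell)}$ and satisfies $\val(\psi)\le\algval(\psi)\le1$ on every instance. Let $\eps\in(0,1]$, and let $\psi$ be a smoothing of an arbitrary instance with
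\[
qm\ge2m_0,\qquad m_0=2^{20k}\eps^{-4}\cdot\ell\,(n/\ell)^{t/2}\log n .
\]
Then, with probability at least $1-2^kn^{-\ell}$,
\[
\algval(\psi)\le1-\frac q2(\delta_t-\eps)+2^{-n}.
\]
In the semirandom model the bound improves to $1-\delta_t+\eps+2^{-n}$.
\end{theorem}

\begin{lemma}[Dual polynomial, after \cite{AOW15}]\label{lem:dual}
There are numbers $c_I\in[-1,1]$, indexed by the sets $I\subseteq[k]$ with $1\le|I|\le t$, such that $P(z)\le1-\delta_t+\sum_Ic_Iz_I$ for all $z\in\on^k$. If $P^{-1}(1)$ supports no $t$-wise uniform distribution, then $\delta_t\ge1/(k^t+1)!$.
\end{lemma}

\begin{proof}
The number $1-\delta_t$ is the maximum of $\sum_z\mu(z)P(z)$ over $\mu\ge0$ with $\sum_z\mu(z)=1$ and $\sum_z\mu(z)z_I=0$ for all $I$ as above. Linear programming duality gives the inequality. Its right side is nonnegative and has mean at most $1$, so its Fourier coefficients lie in $[-1,1]$.

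The program has $r\le k^t+1$ linearly independent equations with coefficients $\pm1$. By Cramer's rule at an optimal vertex, $\delta_t$ is a fraction with denominator at most $r!$. It is positive under the stated hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothed}]
By Fact~\ref{fact:sos} and Lemma~\ref{lem:dual}, only the probabilistic claims remain. They are trivial if $\eps>\delta_t$, so assume $\eps\le\delta_t$.

Let $\cG$ be the set of constraints in which all $k$ signs were replaced. Then $\E|\cG|=qm$. By the Chernoff bound, $|\cG|\ge qm/2\ge m_0$ except with probability $e^{-qm/8}\le n^{-\ell}$. Condition on such a $\cG$. For each $I\subseteq[k]$ with $1\le|I|\le t$, consider
\[
\phi_I(x)=\frac1{|\cG|}\sum_{C\in\cG}\Bigl(\prod_{i\in I}\xi(C)_i\Bigr)\prod_{i\in I}x_{C_i}.
\]
The coefficients in parentheses are independent uniform signs, and the hypergraph is uniform of arity at most $t$. Apply Theorem~\ref{thm:xor} with $t$ in place of $k$ and $2^{-k}\eps$ in place of $\eps$. Except with probability $(2^k-1)n^{-\ell}$, we get $|\pE[\phi_I]|\le2^{-k}\eps$ for all $I$ and all $\pE$.

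Bound each constraint in $\cG$ by Lemma~\ref{lem:dual}, and every other constraint by $1$. Each of these inequalities involves $k\le\ell$ variables, so it holds under $\pE$. Therefore
\[
\pE[\psi]\le1-\frac{|\cG|}{m}\Bigl(\delta_t-\sum_Ic_I\,\pE[\phi_I]\Bigr)\le1-\frac{|\cG|}{m}(\delta_t-\eps).
\]
To finish, recall that $|\cG|/m\ge q/2$, and that $|\cG|=m$ in the semirandom model.
\end{proof}

\section{Even Covers from the Same Matrix}\label{sec:feige}

An \emph{even cover} is a nonempty set of hyperedges that contains each vertex an even number of times. Equivalently, the product of their monomials is $1$ on the whole hypercube. We use the observation of~\cite{GKM22} that, in the absence of small even covers, traces of low powers of a Kikuchi matrix do not depend on the signs.

\begin{theorem}[Feige's bound up to one logarithm]
Every $k$-uniform hypergraph on $[n]$ with $m\ge2^{16k+4}\,\ell\,(n/\ell)^{k/2}\log n$ hyperedges has an even cover of size at most $4\lceil\ell\log n\rceil$.
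\end{theorem}

\begin{proof}
Let $r=\lceil\ell\log n\rceil$, and suppose that there is no even cover of size at most $4r$. Take $\widehat A=\widehat A(b)$ and $\tau$ from the proof of Theorem~\ref{thm:xor}, with $\eps=1/2$ and $b\in\on^{\cH}$.

Expand $\tr(\widehat A(b)^{2r})$ over closed walks $S_1,\dots,S_{2r},S_{2r+1}=S_1$ whose $j$th step uses a nonzero entry of some $K_{C_j,C'_j}$. Each term depends on $b$ only through the factor $\prod_jb_{C_j}b_{C'_j}$. By~\eqref{eq:edge}, $\prod_jx_{C_j}x_{C'_j}=\prod_jv_{S_j}v_{S_{j+1}}=1$ on the hypercube. If some hyperedges were used an odd number of times, they would form an even cover of size at most $4r$. So the factor is always $1$, and the trace does not depend on $b$.

We showed that some $b\in\on^{\cH}$ has $\|\widehat A(b)\|\le\tau$. Hence $\|\widehat A(\one)\|\le N^{1/(2r)}\tau\le2\tau$. Apply~\eqref{eq:certificate} with $b=\one$ and with $\pE$ the evaluation at $x=\one$. By~\eqref{eq:numbers} this gives $1\le2\eps^2=1/2$, a contradiction.
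\end{proof}

\end{document}
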